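\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypotheses}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\f}{{\bm f}}
\newcommand{\g}{{\bm g}}
\newcommand{\h}{{\bm h}}
\newcommand{\uu}{{\bm u}}
\newcommand{\ww}{{\bm w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vector-valued estimates for Riesz transforms]{Dimension-free vector-valued and maximal estimates for Riesz transforms of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operators, Riesz transforms, vector-valued estimates, $\mathcal R$-boundedness, dimension-free bounds, spectral multipliers}
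\subjclass[2020]{42B20, 42B25, 35J10, 47D08}

\begin{abstract}
We determine all the exponents $p\in(1,\infty)$ and $q\in[1,\infty]$ for which the Riesz transforms $\nabla(-\Delta+V_k)^{-1/2}$, associated with an arbitrary sequence of nonnegative potentials, act boundedly in $L^p(\Rd;\ell^q)$. If $d\ge2$, this happens exactly when $p,q\in(1,2]$. In this range the bound is independent of $d$, and so is the corresponding bound of weak type $(1,1)$. This answers two questions of Ouhabaz. The case $q<p$ rests on a maximal theorem, valid on every Riemannian manifold: the supremum of the adjoint Riesz transforms over \emph{all} nonnegative potentials is bounded in $L^p$ for $p\in[2,\infty)$. We also find the range of exponents for H\"ormander spectral multipliers.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Riesz transforms $R_V=\nabla L_V^{-1/2}$ of the Schr\"odinger operators
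\begin{equation*}
L_V=-\Delta+V,\qquad 0\le V\in L^1_{\rm loc}(\Rd),
\end{equation*}
and with estimates in which many potentials appear at the same time. The basic one is
\begin{equation}\label{main}
\bigg\|\bigg(\sum_{k=1}^m|R_{V_k}f_k|^q\bigg)^{\frac1q}\bigg\|_p\le C\bigg\|\bigg(\sum_{k=1}^m|f_k|^q\bigg)^{\frac1q}\bigg\|_p,
\end{equation}
where $C$ may not depend on $m$, on the potentials $V_k$ or on the functions $f_k$. It is a bound for the Riesz transform of a system with diagonal potential, uniform in the size of the system. For $q=2$ it expresses the $\mathcal R$-boundedness of the family $\{R_V\}$ in $L^p(\Rd)$.

A single operator $R_V$ is of weak type $(1,1)$ and is bounded in $L^p(\Rd)$ for $p\in(1,2]$ (see \cite{DOY,Sik}), whereas for $p>2$ further assumptions on $V$ are needed (see \cite{AB,Shen}). Dziuba\'nski \cite{Dz} obtained $L^p$-bounds independent of both $V$ and $d$, by writing $R_V=R_0(I-T_V)$ with an operator $T_V$ that is positive and contractive in $L^1$. Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem to show that the weak type constant of $R_0$ is at most $2$. Obstacle decompositions have since given the same bound on complete manifolds \cite{CJLL} and for scalar magnetic Schr\"odinger operators \cite{O2}. Matrix-valued potentials are studied in \cite{ALLOR}.

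Estimate \eqref{main} was proved by Ouhabaz \cite[Theorem 1.1]{O1} for $1<p\le q\le2$, together with a weak type estimate for $p=1$ and $q=2$. He uses singular integrals with values in $\ell^2$, and his constants depend on $d$. In \cite[Theorem 1.2]{O1} he obtains the analogue of \eqref{main} for spectral multipliers $F(L_{V_k})$, when $F$ satisfies a H\"ormander condition of order $s>d/2$ and $q$ lies between $p$ and $2$. He then asks whether these estimates hold for arbitrary $q\in[1,\infty]$, and whether the constant can be taken independent of the dimension. The usual way to vary $q$ is through weighted inequalities and limited range extrapolation \cite{AM}. For Riesz transforms this method does not reach the edge $p=2$, and it does not give dimension-free constants.

We answer both questions for the Riesz transforms and the first one for the multipliers, where the assumption on $F$ itself depends on $d$. If $d\ge2$, then \eqref{main} holds if and only if
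\begin{equation*}
1<p\le2\qquad\mbox{and}\qquad 1<q\le2,
\end{equation*}
and in this case $C$ depends only on $p$ and $q$. If $d=1$, it holds exactly for $p,q\in(1,\infty)$ (see Theorem \ref{thm-main}). For every $q\in(1,2]$ we also prove a dimension-free estimate of weak type $(1,1)$. When $q=2$ its constant is $2$, and the potential can be any nonnegative symmetric matrix (see Theorem \ref{thm-weak}). The estimate for the multipliers holds under every H\"ormander condition of order $s>d/2$ if and only if $1<q<\infty$ and $|1/p-1/q|\le1/2$ (see Theorem \ref{thm-mult}).

The two halves of the square $(1,2]^2$ need different arguments. For $p\le q$ we extend the decomposition of \cite{OSS,CJLL} to functions with values in $\ell^q$. We construct it by a fixed point argument, based on the pointwise domination of the vector-valued semigroup by a scalar one. For $q<p$ the starting point is the inequality
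\begin{equation}\label{key-intro}
\int\langle R_Vf,R_Wg\rangle\,dx\le\int fg\,dx,\qquad f,g\ge0,
\end{equation}
which holds for any two nonnegative potentials $V$ and $W$. It leads to the maximal estimate
\begin{equation}\label{max-intro}
\Big\|\sup_{V\ge0}\big|L_V^{-1/2}{\rm div}X\big|\Big\|_p\le C_p\|X\|_p,\qquad 2\le p<\infty,
\end{equation}
for vector fields $X$ (see Theorem \ref{thm-max}). Thus the adjoint Riesz transform stays bounded, endpoint $p=2$ included, even if a different potential is chosen at each point. We are not aware of earlier versions of \eqref{key-intro} or \eqref{max-intro}. Their proofs, like that of the weak type estimate, use no heat kernel bounds, so in Sections \ref{sec-weak} and \ref{sec-max} we work on an arbitrary Riemannian manifold.

\medskip
\noindent{\bf Notation.}
Functions are real-valued, except in Section \ref{sec-mult}, and bold letters stand for $m$-tuples, $\f=(f_1,\ldots,f_m)$. For $q\in[1,\infty]$, $|\xi|_q$ is the $\ell^q$-norm of $\xi\in\Rm$. If the entries of $\xi$ are tangent vectors, $|\xi|_q$ is the $\ell^q$-norm of $(|\xi_1|,\ldots,|\xi_m|)$. We set $\|\f\|_{p,q}=\||\f|_q\|_p$, where $\|\cdot\|_p$ is the $L^p$-norm. The inner product of $L^2$ is $(\cdot,\cdot)$, while $\langle\cdot,\cdot\rangle$ is the pointwise one. The symbols $|E|$ and $\chi_E$ stand for the measure and the characteristic function of a set $E$, and $p'$ for the conjugate exponent of $p$. All the estimates are stated for functions in $L^2$. By approximation, it is enough to prove them on $L^1\cap L^\infty$. Since the constants do not depend on $m$, the estimates extend to infinite sequences by monotone convergence.

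\section{Weak type estimates}\label{sec-weak}

Here we treat the endpoint $p=1$ and the range $p\le q$, under the following assumptions.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm(i)]
\item $M$ is a connected smooth Riemannian manifold without boundary, not necessarily complete, and $dx$ is its volume measure;
\item $V:M\to\R^{m\times m}$ has locally integrable entries, and $V(x)$ is symmetric and positive semidefinite for almost every $x\in M$.
\end{enumerate}
\end{hyp}

Let $A$ be the operator in $L^2(M)$ associated with the form $\int_M|\nabla u|^2dx$ on $H^1_0(M)$. The semigroup $e^{-tA}$ is positive and contractive in every $L^r(M)$, and we let it act on $m$-tuples componentwise. We denote by $L_V$ the self-adjoint operator in $L^2(M;\Rm)$ associated with the closed form
\begin{equation*}
\int_M\big(|\nabla\uu|_2^2+\langle V\uu,\uu\rangle\big)dx,
\end{equation*}
whose domain consists of all $\uu\in H^1_0(M;\Rm)$ for which the integral is finite. The Riesz transform $R_V$ is the $L^2$-contraction which vanishes on $\ker L_V$ and satisfies $R_VL_V^{1/2}\uu=\nabla\uu$ on the form domain. If $V={\rm diag}(V_1,\ldots,V_m)$, then $R_V\f=(R_{V_1}f_1,\ldots,R_{V_m}f_m)$.

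We call $V$ \emph{regular} if it is bounded and $V\ge\beta^2I$ for some $\beta>0$. In this case $L_V=A+V$ is invertible, $D(L_V^{1/2})=H^1_0(M;\Rm)$ and $R_V=\nabla L_V^{-1/2}$.

\begin{lemma}\label{lem-approx}
Under Hypotheses $\ref{hyp}$, set $V_{n,\eps}=\min\{V,n\}+\eps I$, where the minimum is defined by the functional calculus of the matrix $V(x)$. Then, for every $\f\in L^2(M;\Rm)$,
\begin{equation*}
\lim_{\eps\to0^+}\lim_{n\to\infty}R_{V_{n,\eps}}\f=R_V\f\qquad\mbox{in }L^2.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\eps>0$. By the monotone convergence theorem for forms \cite[Theorem 3.1]{Sim}, $L_{V_{n,\eps}}$ tends to $L_V+\eps$ in the strong resolvent sense. Hence $\uu_n=L_{V_{n,\eps}}^{-1/2}\f$ tends to $\uu=(L_V+\eps)^{-1/2}\f$ in $L^2$. For $n\ge j$ we have
\begin{equation*}
\|\nabla\uu_n\|_{2,2}^2=\|\f\|_{2,2}^2-(V_{n,\eps}\uu_n,\uu_n)\le\|\f\|_{2,2}^2-(V_{j,\eps}\uu_n,\uu_n).
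\end{equation*}
Thus $\nabla\uu_n$ tends to $\nabla\uu$ weakly. Letting $n\to\infty$ and then $j\to\infty$, we get $\limsup_n\|\nabla\uu_n\|_{2,2}\le\|\nabla\uu\|_{2,2}$, so the convergence is strong. Finally, $\nabla\uu=R_VL_V^{1/2}(L_V+\eps)^{-1/2}\f$ tends to $R_V\f$ as $\eps\to0^+$, by the spectral theorem.
\end{proof}

The potentials $V_{n,\eps}$ are regular, and they are diagonal if $V$ is. By Fatou's lemma, it therefore suffices to prove our upper estimates for Riesz transforms, of strong or weak type, for regular potentials.

\begin{theorem}\label{thm-weak}
For every $q\in(1,2]$ there is a constant $c_q$, depending only on $q$ and with $c_2=1$, such that the following is true. Let Hypotheses $\ref{hyp}$ be satisfied and, if $q\neq2$, let $V$ be diagonal. Then
\begin{align}
&\|R_V\f\|_{q,q}\le c_q\|\f\|_{q,q},\label{diag}\\
&|\{|R_V\f|_q>\alpha\}|\le\frac{2c_q}{\alpha}\|\f\|_{1,q},\qquad\alpha>0.\label{weak}
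\end{align}
Moreover, $\|R_V\f\|_{p,q}\le C\|\f\|_{p,q}$ for every $p\in(1,q]$, with $C$ depending only on $p$ and $q$.
\end{theorem}

The proof needs a vector-valued version of the decomposition in \cite{OSS,CJLL}. The iteration behind it is a variant of the filling scheme of ergodic theory \cite{CO}, with the radial truncation used in \cite{Cha}.

\begin{lemma}\label{lem-dec}
Let $V$ be regular and $q\in(1,\infty)$, and assume that $V$ is diagonal if $q\ne2$. For every $\f\in L^1\cap L^2$ and $\lambda>0$ there exist $\uu\in H^1_0(M;\Rm)$ and $\g\in L^1\cap L^\infty$ such that
\begin{equation}\label{dec}
\f=L_V^{1/2}\uu+\g,\qquad|\g|_q\le\lambda,\qquad\|\g\|_{1,q}\le\|\f\|_{1,q},\qquad|\{\uu\neq{\bm0}\}|\le\frac{\|\f\|_{1,q}}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} We begin by dominating $e^{-tL_V}$ by a scalar semigroup, as is customary for systems (see, e.g., \cite[Section 4]{ALMR} and \cite{O1}). The assumptions give $|e^{-tV(x)}\xi|_q\le e^{-\beta^2t}|\xi|_q$, and the positivity of $e^{-tA}$ gives $|e^{-tA}\h|_q\le e^{-tA}|\h|_q$. By the Trotter formula,
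\begin{equation*}
|e^{-tL_V}\h|_q\le e^{-\beta^2t}e^{-tA}|\h|_q,\qquad t>0.
\end{equation*}
The subordination formula
\begin{equation}\label{sub}
e^{-yL_V^{1/2}}=\frac{y}{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-y^2/(4t)}e^{-tL_V}dt
\end{equation}
then yields $\|e^{-yL_V^{1/2}}\h\|_{r,q}\le e^{-\beta y}\|\h\|_{r,q}$ for $r=1,2$. Taking the Laplace transform, we see that $J_\eps=(I+\eps L_V^{1/2})^{-1}$ satisfies
\begin{equation}\label{J}
\|J_\eps\h\|_{r,q}\le(1+\eps\beta)^{-1}\|\h\|_{r,q},\qquad r=1,2,\quad\eps>0.
\end{equation}

{\bf Step 2.} Next we solve an approximate problem. Define $\sigma:\Rm\to\Rm$ by $\sigma(\xi)=(1-\lambda/|\xi|_q)^+\xi$, with $\sigma(0)=0$. Then
\begin{equation}\label{split}
|\xi-\sigma(\xi)|_q=|\xi|_q-|\sigma(\xi)|_q=\min\{|\xi|_q,\lambda\}.
\end{equation}
We claim that $\sigma$ is $1$-Lipschitz for the norm $|\cdot|_q$. Let $|\xi|_q\ge|\eta|_q$. We may assume that $|\xi|_q>\lambda$. Write $\sigma(\xi)=a\xi$ and $\sigma(\eta)=b\eta$, with $0\le b\le a<1$. Since $b|\eta|_q\ge|\eta|_q-\lambda$ and $\lambda=(1-a)|\xi|_q$, we have $(a-b)|\eta|_q\le(1-a)(|\xi|_q-|\eta|_q)$. Therefore,
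\begin{equation*}
|\sigma(\xi)-\sigma(\eta)|_q\le a|\xi-\eta|_q+(a-b)|\eta|_q\le|\xi-\eta|_q.
\end{equation*}
By the claim and \eqref{J}, the map $\h\mapsto\f+J_\eps\sigma(\h)$ is a strict contraction of $L^1\cap L^2$, normed by $\|\cdot\|_{1,q}+\|\cdot\|_{2,q}$. Let $\h_\eps$ be its fixed point and set
\begin{equation*}
\g_\eps=\h_\eps-\sigma(\h_\eps),\qquad\ww_\eps=\eps\sigma(\h_\eps),\qquad\uu_\eps=J_\eps\ww_\eps.
\end{equation*}
Since $I-J_\eps=\eps L_V^{1/2}J_\eps$, we have
\begin{equation}\label{approx}
\f=L_V^{1/2}\uu_\eps+\g_\eps,\qquad\ww_\eps-\uu_\eps=\eps(\f-\g_\eps).
\end{equation}
From \eqref{J} and \eqref{split} we get $|\g_\eps|_q\le\lambda$ and
\begin{equation*}
\|\g_\eps\|_{1,q}=\|\f+J_\eps\sigma(\h_\eps)\|_{1,q}-\|\sigma(\h_\eps)\|_{1,q}\le\|\f\|_{1,q}.
\end{equation*}
Moreover, $|\g_\eps|_q=\lambda$ wherever $\ww_\eps\ne{\bm0}$, so that $|\{\ww_\eps\ne{\bm0}\}|\le\lambda^{-1}\|\f\|_{1,q}$.

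{\bf Step 3.} It remains to let $\eps\to0^+$. The two conditions on $\g$ in \eqref{dec} define a bounded closed convex subset of $L^2$. Hence, along a sequence $\eps\to0^+$, $\g_\eps$ converges weakly to a function $\g$ which satisfies them. By \eqref{approx}, $\uu_\eps$ converges to $\uu=L_V^{-1/2}(\f-\g)$ weakly in $H^1_0$, hence strongly in $L^2_{\rm loc}$. Again by \eqref{approx}, $\ww_\eps$ converges to $\uu$ in $L^2_{\rm loc}$, and almost everywhere along a subsequence. Then $\chi_{\{\uu\ne{\bm0}\}}\le\liminf\chi_{\{\ww_\eps\ne{\bm0}\}}$ almost everywhere, and Fatou's lemma gives the last inequality in \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
We may assume that $V$ is regular. Let us first deduce \eqref{weak} from \eqref{diag}. Apply Lemma \ref{lem-dec} with $\lambda=\alpha/c_q$. Then $R_V\f=\nabla\uu+R_V\g$, and $\nabla\uu$ vanishes almost everywhere on $\{\uu={\bm0}\}$. Consequently,
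\begin{equation*}
|\{|R_V\f|_q>\alpha\}|\le|\{\uu\ne{\bm0}\}|+\frac{c_q^q}{\alpha^q}\|\g\|_{q,q}^q\le\bigg(\frac1\lambda+\frac{c_q^q\lambda^{q-1}}{\alpha^q}\bigg)\|\f\|_{1,q}=\frac{2c_q}{\alpha}\|\f\|_{1,q}.
\end{equation*}
For $q=2$, \eqref{diag} holds with $c_2=1$, and \eqref{weak} follows. Taking $m=1$ and applying the Marcinkiewicz theorem, we find for each $q\in(1,2)$ a constant $c_q$ such that $\|R_Vf\|_q\le c_q\|f\|_q$ for all manifolds and all scalar potentials. Summing $q$-th powers gives \eqref{diag} for diagonal potentials, and hence \eqref{weak}. The last assertion follows from \eqref{diag}, \eqref{weak} and the Marcinkiewicz theorem for functions with values in a normed space, whose constant does not depend on that space.
\end{proof}

\section{The maximal estimate}\label{sec-max}

From now on the potentials are scalar, and $\mathcal V$ denotes the set of all nonnegative functions in $L^1_{\rm loc}(M)$. The manifold still satisfies Hypothesis \ref{hyp}(i) only. The adjoint $R_V^*=-L_V^{-1/2}{\rm div}$ maps vector fields to functions.

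\begin{theorem}\label{thm-max}
For every sequence $(V_k)\subset\mathcal V$ and every vector field $X\in L^2$,
\begin{equation}\label{max2}
\Big\|\sup_k\,(R_{V_k}^*X)^+\Big\|_2\le\|X\|_2
\end{equation}
and
\begin{equation}\label{maxp}
\Big\|\sup_k|R_{V_k}^*X|\Big\|_p\le3c_{p'}\|X\|_p,\qquad2\le p<\infty.
\end{equation}
\end{theorem}

\begin{remark}
The essential supremum of a family of measurable functions is the supremum of a countable subfamily. Hence \eqref{maxp} says that a single function, with $L^p$-norm at most $3c_{p'}\|X\|_p$, dominates $|R_V^*X|$ almost everywhere for each $V\in\mathcal V$. This is the meaning of \eqref{max-intro}. The constant in \eqref{max2} is optimal: take $M=\Rd$, $V_k=0$ and $X=R_0f$ with $f\ge0$. The restriction $p\ge2$ is necessary in $\Rd$ for $d\ge2$, by Step 3 in the proof of Theorem \ref{thm-main}.
\end{remark}

We use the Poisson extension of $L_V^{-1/2}f$. For a regular $V$ and $f\in L^2(M)$, set
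\begin{equation}\label{ext}
u(y)=L_V^{-1/2}e^{-yL_V^{1/2}}f,\qquad y\ge0.
\end{equation}
By the spectral theorem, $u$ belongs to $C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$ and is smooth on $(0,\infty)$ with values in $D(L_V)=D(A)$. It solves
\begin{equation}\label{ext-eq}
u''=Au+Vu,\qquad u'(0)=-f,
\end{equation}
and $\|u(y)\|_{H^1}+\|u'(y)\|_2$ decays exponentially as $y\to\infty$. The semigroup $e^{-tL_V}$ is positive. Hence, if $f\ge0$, then $u'\le0$ by \eqref{sub}, and $u(y)=-\int_y^\infty u'(s)ds\ge0$.

The next proposition comes from a Rellich identity (see \cite{Rel}) for two different operators. The potentials do not cancel in it, but they appear only in terms with a favorable sign.

\begin{proposition}\label{prop-key}
For all $V,W\in\mathcal V$ and all nonnegative $f,g\in L^2(M)$,
\begin{equation}\label{key}
(R_Vf,R_Wg)\le(f,g).
\end{equation}
Consequently, for $V_1,\ldots,V_m\in\mathcal V$ and nonnegative $f_1,\ldots,f_m\in L^2(M)$,
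\begin{equation}\label{sum}
\bigg\|\sum_{k=1}^mR_{V_k}f_k\bigg\|_2\le\bigg\|\sum_{k=1}^mf_k\bigg\|_2.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-approx} we may assume that $V$ and $W$ are regular. Let $u$ be given by \eqref{ext}, let $v$ be defined in the same way from $W$ and $g$, and set
\begin{equation*}
\Phi(y)=(u'(y),v'(y))-(\nabla u(y),\nabla v(y)),\qquad y\ge0.
\end{equation*}
This function is continuous and vanishes at infinity. On $(0,\infty)$, equation \eqref{ext-eq} gives
\begin{equation*}
\Phi'=(u''-Au,v')+(u',v''-Av)=(Vu,v')+(u',Wv)\le0,
\end{equation*}
because $u,v\ge0$ and $u',v'\le0$. Hence $\Phi(0)\ge0$, which is \eqref{key}. To get \eqref{sum}, expand the square of its left-hand side and apply \eqref{key} to each term.
\end{proof}

For a regular $V$ we now put $T_V=I-A^{1/2}L_V^{-1/2}$, so that
\begin{equation}\label{fact}
R_V=R_0(I-T_V).
\end{equation}
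The positivity and the $L^1$-bound in the next lemma are due to Dziuba\'nski \cite{Dz} (see also \cite[Section 3]{O1}). We include a proof, since we will need formula \eqref{T} again.

\begin{lemma}\label{lem-T}
Let $V$ be regular, $f\in L^2(M)$ and $u$ be given by \eqref{ext}. Then
\begin{equation}\label{T}
T_Vf=\int_0^\infty e^{-yA^{1/2}}(Vu(y))\,dy.
\end{equation}
The operator $T_V$ is positive and $\|T_Vf\|_1\le\|f\|_1$.
\end{lemma}

\begin{proof}
The function $z(y)=-e^{-yA^{1/2}}(u'(y)+A^{1/2}u(y))$ is continuous on $[0,\infty)$ with values in $L^2$. It equals $T_Vf$ at $y=0$ and vanishes at infinity. For $y>0$,
\begin{equation*}
z'(y)=e^{-yA^{1/2}}(Au(y)-u''(y))=-e^{-yA^{1/2}}(Vu(y)).
\end{equation*}
This proves \eqref{T} and the positivity of $T_V$.

Now let $0\le f\in L^1\cap L^2$. The function $w=L_V^{-1}f=\int_0^\infty u(y)dy$ is nonnegative, and it is integrable since $V\ge\beta^2$. By \eqref{T}, $\|T_Vf\|_1\le\|Vw\|_1$. With $b=\|V\|_\infty$ we have $w=(A+b)^{-1}(f+(b-V)w)$, whence
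\begin{equation*}
b\int_Mw\,dx\le\int_Mf\,dx+\int_M(b-V)w\,dx.
\end{equation*}
This is Kato's estimate $\|Vw\|_1\le\|f\|_1$, and the proof is complete.
\end{proof}

\begin{proposition}\label{prop-T}
Let $V_1,\ldots,V_m$ be regular and set ${\bm T}\f=(T_{V_1}f_1,\ldots,T_{V_m}f_m)$. Then
\begin{equation*}
\|{\bm T}\f\|_{p,q}\le2\|\f\|_{p,q},\qquad1\le q\le p\le2.
\end{equation*}
\end{proposition}

\begin{proof}
For $p=q=1$ this follows from Lemma \ref{lem-T}. For $p=q=2$ it holds because $I-T_{V_k}$ is a contraction in $L^2$. Let $p=2$ and $q=1$. Since $\|A^{1/2}w\|_2=\|\nabla w\|_2$ for $w\in H^1_0(M)$, estimate \eqref{sum} gives
\begin{equation*}
\bigg\|\sum_{k=1}^m(I-T_{V_k})|f_k|\bigg\|_2=\bigg\|\sum_{k=1}^mR_{V_k}|f_k|\bigg\|_2\le\|\f\|_{2,1}.
\end{equation*}
By the positivity of the operators $T_{V_k}$, it follows that
\begin{equation*}
\|{\bm T}\f\|_{2,1}\le\bigg\|\sum_{k=1}^mT_{V_k}|f_k|\bigg\|_2\le2\|\f\|_{2,1}.
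\end{equation*}
Again by positivity, these three estimates hold for complex-valued functions too. The points $(1/p,1/q)$ with $1\le q\le p\le2$ fill the triangle with vertices $(1,1)$, $(1/2,1/2)$ and $(1/2,1)$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-max}]
By monotone convergence, it suffices to consider finitely many potentials $V_1,\ldots,V_m$. Let $h=\max_k(R_{V_k}^*X)^+$. Split $\{h>0\}$ into disjoint measurable sets $E_k$ such that $h=R_{V_k}^*X$ on $E_k$, and set $f_k=h\chi_{E_k}$. By \eqref{sum},
\begin{equation*}
\|h\|_2^2=\sum_{k=1}^m(R_{V_k}^*X,f_k)=\bigg(X,\sum_{k=1}^mR_{V_k}f_k\bigg)\le\|X\|_2\|h\|_2,
\end{equation*}
which proves \eqref{max2}.

Next, let $p\in[2,\infty)$. For regular potentials, \eqref{fact}, \eqref{diag} and Proposition \ref{prop-T} show that
\begin{equation*}
\bigg\|\sum_{k=1}^mR_{V_k}f_k\bigg\|_{p'}\le c_{p'}\|\f-{\bm T}\f\|_{p',1}\le3c_{p'}\|\f\|_{p',1}.
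\end{equation*}
The inequality between the first and the last term extends to all potentials by Lemma \ref{lem-approx}. Its dual is \eqref{maxp}.
\end{proof}

\section{The full range of exponents in $\Rd$}\label{sec-full}

In the rest of the paper $M=\Rd$. We denote by $K_d(p,q)\in(0,\infty]$ the best constant in \eqref{main}, with the usual modification if $q=\infty$. The following is our main result.

\begin{theorem}\label{thm-main}
Let $p\in(1,\infty)$ and $q\in[1,\infty]$.
\begin{enumerate}[\rm(i)]
\item If $p,q\in(1,2]$, then $\sup_{d\in\N}K_d(p,q)<\infty$.
\item If $d\ge2$, then $K_d(p,q)=\infty$ for all the other pairs $(p,q)$. Moreover, if $q\notin(1,2]$, the weak type estimate \eqref{weak} fails for diagonal potentials, whatever the constant.
\item $K_1(p,q)<\infty$ if and only if $q\in(1,\infty)$.
\end{enumerate}
\end{theorem}

Besides the previous sections, we need the case $V_k=0$. It follows from Pisier's Gaussian version of the method of rotations \cite{Pis}.

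\begin{lemma}\label{lem-R0}
For $p,q\in(1,\infty)$ there exists a constant $C$, depending only on $p$ and $q$, such that $\|(R_0f_1,\ldots,R_0f_m)\|_{p,q}\le C\|\f\|_{p,q}$.
\end{lemma}

\begin{proof}
For $\theta\in\Rd\setminus\{0\}$, let $H_\theta$ be the Fourier multiplier with symbol $i\,{\rm sgn}\langle\theta,\xi\rangle$. The Hilbert transform has finite norm $h_{p,q}$ in $L^p(\R;\ell^q)$ (see \cite{BCP}), so that $\|H_\theta\f\|_{p,q}\le h_{p,q}\|\f\|_{p,q}$ by Fubini's theorem. Let $\gamma$ be the standard Gaussian measure on $\Rd$. Comparing symbols, we see that
\begin{equation*}
R_0f=\sqrt{\frac\pi2}\int_{\Rd}\theta\,H_\theta f\,d\gamma(\theta).
\end{equation*}
Set $r=\min\{p,q\}$. For a unit vector $e$, the norm $\gamma_{r'}$ of $\theta\mapsto\langle\theta,e\rangle$ in $L^{r'}(\gamma)$ depends only on $r$. By H\"older's inequality,
\begin{equation*}
|R_0f_k|^r\le\bigg(\sqrt{\frac\pi2}\,\gamma_{r'}\bigg)^r\int_{\Rd}|H_\theta f_k|^rd\gamma(\theta),\qquad k=1,\ldots,m.
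\end{equation*}
We take the norm $\|\cdot\|_{p/r,q/r}$ of both sides and apply Minkowski's inequality. This gives the assertion with $C=\sqrt{\pi/2}\,\gamma_{r'}h_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We divide the argument into four steps. In Steps 2 and 3, $c$ and $C$ are positive constants independent of the large integer $N$.

{\bf Step 1.} We prove (i). The case $p\le q$ is contained in Theorem \ref{thm-weak}. Let $1<q<p\le2$ and let $V={\rm diag}(V_1,\ldots,V_m)$ be regular. By \eqref{fact}, Lemma \ref{lem-R0} and Proposition \ref{prop-T},
\begin{equation}\label{comb}
\|R_V\f\|_{p,q}\le C\|\f-{\bm T}\f\|_{p,q}\le3C\|\f\|_{p,q},
\end{equation}
where $C$ depends only on $p$ and $q$. Lemma \ref{lem-approx} removes the regularity assumption.

{\bf Step 2.} We rule out $q=1$, in every dimension, by taking $V_k=0$. Set
\begin{equation}\label{cubes}
Q=[-\tfrac12,\tfrac12]^d,\qquad f_k=\chi_{k+Q},\qquad k\in\{1,\ldots,N\}^d.
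\end{equation}
Away from the origin, the convolution kernel $\kappa$ of $R_0$ satisfies
\begin{equation}\label{kernel}
|\kappa(x)|=c|x|^{-d},\qquad|\nabla\kappa(x)|\le C|x|^{-d-1}.
\end{equation}
Hence $|R_0f_k(x)|\ge\frac c2|x-k|^{-d}$ when $|x-k|$ exceeds a fixed number. It follows that $\sum_k|R_0f_k|\ge c\log N$ on $[1,N]^d$, with a smaller $c$. On the other hand, $\|\f\|_{r,1}=N^{d/r}$ for every $r\in[1,\infty)$. Thus both \eqref{main} and \eqref{weak} fail for $q=1$.

{\bf Step 3.} We complete the proof of (ii). Let $d\ge2$, write $x'=(x_1,x_2)$, fix $a\in(0,1)$ and set
\begin{equation*}
\delta=\frac1N,\qquad\varphi(x)=(\delta^2+|x'|^2)^{\frac a2}e^{-\frac{|x|^2}2}.
\end{equation*}
The potential
\begin{equation*}
V=d+\frac{\Delta\varphi}{\varphi}=\frac{2a\delta^2}{(\delta^2+|x'|^2)^2}+|\nabla\log\varphi|^2
\end{equation*}
is smooth, nonnegative and of polynomial growth, and $\varphi$ is a Schwartz function. Hence $\varphi\in D(L_V)$, $L_V\varphi=d\varphi$ and $R_V\varphi=d^{-1/2}\nabla\varphi$. We have $0<\varphi(x)\le(1+|x|)e^{-|x|^2/2}$ everywhere. For large $N$,
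\begin{equation}\label{lower}
|R_V\varphi(x)|\ge\frac{\varphi(x)}{\sqrt d}\bigg(\frac{a|x'|}{\delta^2+|x'|^2}-|x|\bigg)\ge cN^{1-a},\qquad x\in E:=[\delta,2\delta]^2\times[0,1]^{d-2}.
\end{equation}

If $p>2$, choose $a<1-2/p$. Then $\|R_V\varphi\|_p\ge cN^{1-a-2/p}$ diverges as $N\to\infty$, while $\|\varphi\|_p\le C$. So \eqref{main} fails already for $m=1$.

If $q>2$, choose $a<1-2/q$. Let $V_k$ and $f_k$, $k=1,\ldots,N^2$, be the translates of $V$ and $\varphi$ by the vectors $(j_1\delta,j_2\delta,0,\ldots,0)$, with $j_1,j_2\in\{-1,0,\ldots,N-2\}$. The corresponding translates of $E$ cover $[0,1]^d$. By \eqref{lower},
\begin{equation*}
\max_k|R_{V_k}f_k|\ge cN^{1-a}\quad\mbox{on }[0,1]^d,\qquad\mbox{whereas}\qquad|\f(x)|_q\le CN^{\frac2q}e^{-\frac{|x|^2}4}\quad\mbox{on }\Rd.
\end{equation*}
As $N\to\infty$, this contradicts \eqref{weak}, and \eqref{main} for every $p$.

{\bf Step 4.} We prove (iii). For $d=1$ we have $R_0^*=-R_0$. Hence Step 2 excludes $q=1$ and, by duality, $q=\infty$. Let $q\in(1,\infty)$ and choose $r\in(1,\min\{p',q'\})$. By Lemma \ref{lem-1d} in the appendix, $|T_V^*g|\le C_r(\mathcal M|g|^r)^{1/r}$ for every regular $V$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. This operator is bounded in $L^{p'/r}(\R;\ell^{q'/r})$ by the Fefferman--Stein inequality \cite{FS}. By duality, $\|{\bm T}\f\|_{p,q}\le C\|\f\|_{p,q}$, with $C$ depending only on $p$ and $q$. We conclude as in \eqref{comb}.
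\end{proof}

\section{Spectral multipliers}\label{sec-mult}

We now turn to the operators $F(L_V)$, acting on complex-valued functions on $\Rd$. Since $L_V$ is injective, $F$ need only be defined on $(0,\infty)$. Fix a nontrivial $\psi\in C_c^\infty(0,\infty)$. For $s>0$, let $\mathcal H^s$ be the Banach space of the continuous functions $F:(0,\infty)\to\mathbb C$ such that
\begin{equation*}
\|F\|_{\mathcal H^s}=\sup_{t>0}\|\psi F(t\,\cdot)\|_{W^{s,\infty}(\R)}<\infty.
\end{equation*}
We denote by $K_F(p,q)\in[0,\infty]$ the best constant in \eqref{main} when $R_{V_k}$ is replaced by $F(L_{V_k})$. By duality,
\begin{equation}\label{dual}
K_F(p,q)=K_{\overline F}(p',q').
\end{equation}

\begin{theorem}\label{thm-mult}
Let $s>d/2$, $p\in(1,\infty)$ and $q\in[1,\infty]$.
\begin{enumerate}[\rm(i)]
\item If $q\in(1,\infty)$ and $|1/p-1/q|<s/d$, then $K_F(p,q)<\infty$ for every $F\in\mathcal H^s$.
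\item If $q\in\{1,\infty\}$ or $|1/p-1/q|>s/d$, then $K_F(p,q)=\infty$ for some $F\in\mathcal H^s$.
\end{enumerate}
In particular, $K_F(p,q)$ is finite for all $F\in\bigcup_{s>d/2}\mathcal H^s$ if and only if $q\in(1,\infty)$ and $|1/p-1/q|\le1/2$.
\end{theorem}

\begin{remark}
Assertion (i) is a consequence of known weighted estimates, and the point of the theorem is that it cannot be improved. We make no claim for the borderline order $s=d|1/p-1/q|$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-mult}]
{\bf Step 1.} We prove (i). Set $r_0=\max\{1,d/s\}<2$. We use the following result of Duong, Sikora and Yan \cite[Theorem 3.1]{DSY}. If $L$ is a nonnegative self-adjoint operator in $L^2(\Rd)$ whose heat kernel has a Gaussian upper bound, and $F\in\mathcal H^s$, then $F(L)$ is bounded in $L^r(w\,dx)$ for all $r\in(r_0,\infty)$ and all Muckenhoupt weights $w\in A_{r/r_0}$. The bound obtained there depends on $L$ only through the constants in the Gaussian estimate, and on $w$ only through its $A_{r/r_0}$ constant.

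The heat kernel of every $L_V$ is dominated by that of $-\Delta$, so these bounds are uniform in $V$. The vector-valued extrapolation theorem \cite[Corollary 3.12]{CMP}, applied to all the pairs $(|F(L_V)f|^{r_0},|f|^{r_0})$, shows that $K_F(p,q)<\infty$ when $(1/p,1/q)\in(0,1/r_0)^2$. By \eqref{dual}, the same is true when $(1/p,1/q)\in(1-1/r_0,1)^2$. The convex hull of these two squares is the set of all $(a,b)\in(0,1)^2$ with $|a-b|<1/r_0$. Hence (i) follows by interpolation \cite{BP}.

{\bf Step 2.} We prove (ii) for $q\in\{1,\infty\}$. The function $F(\lambda)=\lambda^i$ belongs to every $\mathcal H^s$. Away from the origin, the kernel of $(-\Delta)^i$ is a nonzero multiple of $|x|^{-d-2i}$, so it satisfies \eqref{kernel}. Step 2 in the proof of Theorem \ref{thm-main} gives $K_F(p,1)=\infty$ for all $p$. The case $q=\infty$ follows from \eqref{dual}.

{\bf Step 3.} Finally, let $q\in(1,\infty)$ and $|1/p-1/q|>s/d$. By \eqref{dual} we may assume that $q<p$. Suppose that $K_F(p,q)$ is finite for every $F\in\mathcal H^s$. As a function of $F$, it is the supremum of the moduli of continuous linear functionals of the form $F\mapsto\sum_k(F(L_{V_k})f_k,g_k)$. By the uniform boundedness principle,
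\begin{equation}\label{ubp}
K_F(p,q)\le C\|F\|_{\mathcal H^s},\qquad F\in\mathcal H^s.
\end{equation}
We test this inequality on $F_N(\lambda)=e^{-\lambda+i\pi N\lambda/2}$, $N\in\N$. Since $|\lambda^jF_N^{(j)}(\lambda)|\le C_jN^j$ for every $j\ge0$, the interpolation inequalities for H\"older norms give
\begin{equation}\label{FN}
\|F_N\|_{\mathcal H^s}\le C_{s'}N^{s'}\qquad\mbox{for every }s'>s.
\end{equation}

Let $Q$ and $f_k$ be as in \eqref{cubes}, so that $\|\f\|_{p,q}=N^{d/p}$, and take
\begin{equation*}
V_k(x)=N^{-2}|x-\tfrac k2|^2,\qquad k\in\{1,\ldots,N\}^d.
\end{equation*}
The operator $L_{V_k}$ is a harmonic oscillator. Its eigenvalues are $(2n+d)/N$, $n=0,1,\ldots$, and the corresponding eigenfunctions have parity $(-1)^n$ under the reflection $x\mapsto k-x$. Thus $e^{i\pi NL_{V_k}/2}$ is $i^d$ times this reflection, and
\begin{equation*}
|F_N(L_{V_k})f_k(x)|=(e^{-L_{V_k}}f_k)(k-x),\qquad x\in\Rd.
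\end{equation*}
On $k+(-1,1)^d$ we have $V_k\le3d$. Let $\Delta_D$ be the Dirichlet Laplacian of $(-1,1)^d$. By the Feynman--Kac formula,
\begin{equation*}
(e^{-L_{V_k}}f_k)(k-x)\ge e^{-3d}(e^{\Delta_D}\chi_Q)(-x)\ge c,\qquad x\in Q,
\end{equation*}
where $c>0$ depends only on $d$. So the $N^d$ functions $F_N(L_{V_k})f_k$ all have modulus at least $c$ on the same cube $Q$. Therefore,
\begin{equation*}
K_{F_N}(p,q)\ge cN^{\frac dq-\frac dp}.
\end{equation*}
For $s<s'<d/q-d/p$ and large $N$, this contradicts \eqref{ubp} and \eqref{FN}.
\end{proof}

\appendix

\section{A pointwise estimate in dimension one}

We prove here the estimate used in Step 4 of the proof of Theorem \ref{thm-main}.

\begin{lemma}\label{lem-1d}
Let $d=1$, let $V$ be regular and let $r\in(1,\infty)$. For every $g\in L^2(\R)$,
\begin{equation*}
|T_V^*g|\le6(1+10r')(\mathcal M|g|^r)^{\frac1r}\qquad\mbox{almost everywhere.}
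\end{equation*}
\end{lemma}

\begin{proof}
Let $p_t(x,z)$ be the heat kernel of $L_V$ and, for $\lambda\ge0$, let $G_\lambda(x,z)$ be the Green function of $L_V+\lambda$. The kernel of $L_V^{-1/2}e^{-yL_V^{1/2}}$ is
\begin{equation*}
U_y(x,z)=\int_0^\infty\frac{e^{-y^2/(4t)}}{\sqrt{\pi t}}\,p_t(x,z)\,dt.
\end{equation*}
Therefore,
\begin{equation}\label{U}
0\le U_y\le U_0=\frac1\pi\int_0^\infty G_\lambda\frac{d\lambda}{\sqrt\lambda},\qquad\int_0^\infty U_y\,dy=G_0.
\end{equation}

{\bf Step 1.} We show that
\begin{equation}\label{moment}
\int_\R G_0(x,z)V(z)\,dz=1,\qquad\int_\R|z-x|U_0(x,z)V(z)\,dz\le10.
\end{equation}
By translation we may take $x=0$, and we drop this variable. The function $G_\lambda$ is positive, belongs to $H^1(\R)$ and solves $-G_\lambda''+(V+\lambda)G_\lambda=\delta_0$. Hence it is convex on each half-line and has its maximum at the origin. Integrating the equation with $\lambda=0$ gives the first formula in \eqref{moment}.

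Choose $\rho>0$ such that $\rho\int_{-\rho}^\rho V\,dz=1$. For $v\in H^1(\R)$ and $|z|\le\rho$ we have $v(0)^2\le2v(z)^2+2\rho\|v'\|_2^2$. Multiplying by $\rho V(z)$ and integrating over $(-\rho,\rho)$, we get
\begin{equation*}
v(0)^2\le2\rho\int_\R\big((v')^2+Vv^2\big)dz.
\end{equation*}
For $v=G_\lambda$ the integral is at most $G_\lambda(0)$, so $G_\lambda\le G_\lambda(0)\le2\rho$. Comparison with $V=0$ also gives $G_\lambda(z)\le e^{-\sqrt\lambda|z|}/(2\sqrt\lambda)$. In \eqref{U} we use the first bound for $\lambda<\rho^{-2}$ and the second one for $\lambda>\rho^{-2}$, obtaining
\begin{equation*}
U_0(z)\le\frac4\pi+\frac1\pi\int_{1/\rho}^\infty e^{-\tau|z|}\frac{d\tau}\tau\le\frac4\pi+\frac\rho{\pi|z|}.
\end{equation*}
In particular, $|z|U_0(z)\le2\rho$ for $|z|\le\rho$. So the interval $(-\rho,\rho)$ contributes at most $2$ to the second integral in \eqref{moment}. Next, $0\le VG_\lambda\le G_\lambda''$ on $(0,\infty)$, whence
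\begin{equation*}
\int_\rho^\infty zVG_\lambda\,dz\le2\int_{\rho/2}^\infty\Big(z-\frac\rho2\Big)G_\lambda''\,dz\le2G_\lambda\Big(\frac\rho2\Big).
\end{equation*}
By \eqref{U}, $\int_\rho^\infty zVU_0\,dz\le2U_0(\rho/2)\le4$. The same bound holds on $(-\infty,-\rho)$, and \eqref{moment} follows.

{\bf Step 2.} Let $P_y(z)=y/(\pi(y^2+z^2))$ be the Poisson kernel. By \eqref{T},
\begin{equation}\label{Tstar}
T_V^*g(x)=\int_0^\infty\int_\R U_y(x,z)V(z)(P_y*g)(z)\,dz\,dy.
\end{equation}
Set $Y=y+|z-x|$. For every $\zeta\in\R$ we have
\begin{equation*}
Y^2+|x-\zeta|^2\le3Y^2+2|z-\zeta|^2\le\frac{3Y^2}{y^2}\big(y^2+|z-\zeta|^2\big),
\end{equation*}
that is, $P_y(z-\zeta)\le3(Y/y)P_Y(x-\zeta)$. By Jensen's inequality,
\begin{equation*}
|(P_y*g)(z)|\le3\Big(\frac Yy\Big)^{\frac1r}(\mathcal M|g|^r(x))^{\frac1r}.
\end{equation*}
If $y\ge|z-x|$, then $(Y/y)^{1/r}\le2$. Moreover, $\int_0^{|z-x|}(Y/y)^{1/r}dy\le2r'|z-x|$. Inserting these bounds into \eqref{Tstar} and using \eqref{U}, we get
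\begin{equation*}
|T_V^*g(x)|\le6(\mathcal M|g|^r(x))^{\frac1r}\int_\R\big(G_0(x,z)+r'|z-x|U_0(x,z)\big)V(z)\,dz.
\end{equation*}
The assertion now follows from \eqref{moment}.
\end{proof}

\end{document}
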